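\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Weinstock type inequalities]{The Freitas--Laugesen conjecture and Weinstock type inequalities for star-shaped and mean convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ball maximizes the second Robin eigenvalue among convex domains of given volume in every dimension, when the Robin parameter is scaled by the boundary area and lies between the Steklov and Neumann values. This was conjectured by Freitas and Laugesen. The result also holds for star-shaped and mean convex domains. It follows from an inequality for all bounded Lipschitz domains of Euclidean and hyperbolic space, in which the area is replaced by the least enclosing area. In Euclidean space we obtain quadratic stability with a constant depending only on the dimension. In contrast, we show that the area normalized inequalities for the Wentzell and Laplace--Beltrami eigenvalues fail for star-shaped and strictly mean convex hypersurfaces of every dimension $n\geq3$.
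\end{abstract}

\maketitle

\section{Introduction}

\subsection{From the Weinstock inequality to the Szeg\H{o}--Weinberger inequality}

Let $\Omega\subset\R^{n+1}$ be a bounded domain with boundary $\Sigma$, and let $\sigma_1(\Omega)$ be its first non-zero Steklov eigenvalue. Throughout the paper, $B$ is a ball with $\Vol(B)=\Vol(\Omega)$. Weinstock \cite{Weinstock} proved
\begin{equation}\label{eq-strong}
\sigma_1(\Omega)|\Sigma|\leq\sigma_1(B)|\partial B|
\end{equation}
for simply connected planar domains. Bucur--Ferone--Nitsch--Trombetti \cite{BFNT} proved it for convex domains in all dimensions. Together with the isoperimetric inequality, it gives
\begin{equation}\label{eq-weinstock}
\sigma_1(\Omega)|\Sigma|^{\frac1n}\leq|\Sn|^{\frac1n}.
\end{equation}
Some geometric assumption is needed: Fraser--Schoen \cite{FS} found contractible counterexamples for $n\geq2$. Kwong--Wei \cite{KW} used the inverse mean curvature flow to treat star-shaped and mean convex domains, and Gao--Wei--Zhou \cite{GWZ} recently used its weak version to treat outward minimizing domains. Hyperbolic analogues of \eqref{eq-weinstock} can be found in \cite{GLW,GLW2,SWW,GWZ}.

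The Steklov problem is joined to the Neumann problem by the Robin problem
\begin{equation*}
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_\nu u+\alpha u=0\ \text{ on }\Sigma,
\end{equation*}
whose eigenvalues we denote by $\lambda_1(\Omega;\alpha)\leq\lambda_2(\Omega;\alpha)\leq\cdots$. Indeed, $\lambda_2(\Omega;0)$ is the first non-zero Neumann eigenvalue, and $\lambda_2(\Omega;\alpha)$ vanishes at $\alpha=-\sigma_1(\Omega)$. Freitas--Laugesen \cite{FL21} proved that $\lambda_2(\Omega;\alpha)\leq\lambda_2(B;\alpha)$ for $\alpha$ in an interval containing $[-\sigma_1(B),0]$. This contains the inequalities of Szeg\H{o}--Weinberger \cite{Szego,Weinberger} and Brock \cite{Brock}. Extensions to curved spaces were given by Li--Wang--Wu \cite{LWW}.

To reach \eqref{eq-strong}, the parameter has to be divided by the area. In \cite{FL20}, Freitas--Laugesen conjectured the stronger inequality
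\begin{equation}\label{eq-FL}
\lambda_2\Big(\Omega;\frac{\alpha}{|\Sigma|}\Big)\leq\lambda_2\Big(B;\frac{\alpha}{|\partial B|}\Big),\qquad -\sigma_1(B)|\partial B|\leq\alpha\leq0,
\end{equation}
for convex domains in all dimensions. They proved it for simply connected planar domains, in a larger range of $\alpha$, by conformal mapping. To our knowledge, only the two endpoints of \eqref{eq-FL} were known for $n\geq2$.

We prove this conjecture as a case of an inequality for arbitrary domains. Define the \emph{least enclosing area} of $\Omega$ by
\begin{equation*}
|\Sigma|_*=\inf\{\mathrm{Per}(E):E\supset\Omega\text{ is a bounded set of finite perimeter}\}.
\end{equation*}
By the isoperimetric inequality, $|\partial B|\leq|\Sigma|_*\leq|\Sigma|$. The domain is called \emph{outward minimizing} if $|\Sigma|_*=|\Sigma|$, see \cite{HI,FM}.

\begin{thm}\label{thm-robin}
Let $\Omega$ be a bounded Lipschitz domain in $\R^{n+1}$ or $\mathbb{H}^{n+1}$, $n\geq1$, and let $B$ be a geodesic ball of the same volume. If $-\sigma_1(B)|\partial B|\leq\alpha\leq0$, then
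\begin{equation*}
\lambda_2\Big(\Omega;\frac{\alpha}{|\Sigma|_*}\Big)\leq\lambda_2\Big(B;\frac{\alpha}{|\partial B|}\Big),
\end{equation*}
with equality if and only if $\Omega$ is a geodesic ball.
\end{thm}

\begin{cor}\label{cor-FL}
The inequality \eqref{eq-FL} holds for all outward minimizing domains in $\R^{n+1}$ and $\mathbb{H}^{n+1}$, with equality only for geodesic balls. In particular, it holds for all bounded convex domains, and for all smooth bounded star-shaped domains in $\R^{n+1}$ with mean curvature $H\geq0$.
\end{cor}

We use the test functions of Weinberger and Freitas--Laugesen, which lead to the boundary integral of a radial weight $g(r)^2$. At the Steklov endpoint in $\R^{n+1}$ this weight is $r^2$, and the known momentum inequalities apply. In general $g^2$ is not convex, and we compare its boundary integral directly with the interior energy. The required weighted isoperimetric inequality comes from the perimeters of the unions of $\Omega$ with concentric balls, so no curvature flow is needed.

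\subsection{Stability}

It is convenient to place the eigenvalue in both the equation and the boundary condition. For $t\in[0,1]$, set
\begin{equation*}
dm_t=\frac{1-t}{\Vol(\Omega)}\,dx\big|_\Omega+\frac{t}{|\Sigma|_*}\,d\mu\big|_\Sigma,
\end{equation*}
where $dx$ and $d\mu$ are the volume and area measures, and define
\begin{equation}\label{def-Lambda}
\Lambda_t(\Omega)=\min\left\{\frac{\int_\Omega|Du|^2dx}{\int u^2dm_t}:u\in H^1(\Omega),\ \int u\,dm_t=0,\ \int u^2dm_t>0\right\}.
\end{equation}
Thus $\Lambda_0(\Omega)=\lambda_2(\Omega;0)\Vol(\Omega)$ and $\Lambda_1(\Omega)=\sigma_1(\Omega)|\Sigma|_*$. We deduce Theorem \ref{thm-robin} from the inequality $\Lambda_t(\Omega)\leq\Lambda_t(B)$. In Euclidean space its deficit controls the Fraenkel asymmetry
\begin{equation*}
\mathcal{A}(\Omega)=\min_{P\in\R^{n+1}}\frac{\Vol(\Omega\triangle(B+P))}{\Vol(\Omega)}.
\end{equation*}

\begin{thm}\label{thm-stability}
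There is a constant $c(n)>0$ such that, for every bounded Lipschitz domain $\Omega\subset\R^{n+1}$ and every $t\in[0,1]$,
\begin{equation*}
\Lambda_t(B)\geq\big(1+c(n)\mathcal{A}(\Omega)^2\big)\Lambda_t(\Omega).
\end{equation*}
\end{thm}

For $t=0$ this is a theorem of Brasco--Pratelli \cite{BP}, who also showed that the exponent $2$ is optimal there. For $t=1$ it strengthens the quantitative Brock inequality of Brasco--De Philippis--Ruffini \cite{BDR} to a quantitative form of \eqref{eq-strong}.

\begin{cor}\label{cor-weinstock}
If $\Omega\subset\R^{n+1}$ is smooth, bounded and star-shaped with $H\geq0$, then
\begin{equation*}
\mathcal{A}(\Omega)^2\leq C(n)\left(1-\frac{\sigma_1(\Omega)|\Sigma|}{\sigma_1(B)|\partial B|}\right)\leq C(n)\left(1-\frac{\sigma_1(\Omega)|\Sigma|^{\frac1n}}{|\Sn|^{\frac1n}}\right).
\end{equation*}
\end{cor}

Stability of \eqref{eq-weinstock} for convex sets was studied in \cite{GLPT}. Zhou--Zhou \cite{ZZ} bounded $\mathcal{A}(\Omega)^4$ by the deficit of \eqref{eq-weinstock} for star-shaped domains with $H>0$. Their constant depends on $\min H$ and on the inner and outer radii, and they left the case $H\geq0$ open. We note that for $n\geq2$ the bound by the last expression above can also be obtained by combining \eqref{eq-strong} with the quantitative isoperimetric inequality \cite{FMP}. That argument does not give the first inequality.

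\subsection{From the Weinstock inequality to the Hersch inequality}

A second deformation of the Steklov problem is the Wentzell problem. For $\beta\geq0$, its first non-zero eigenvalue is
\begin{equation*}
\sigma_1(\Omega,\beta)=\inf\left\{\frac{\int_\Omega|Du|^2dx+\beta\int_\Sigma|\nabla u|^2d\mu}{\int_\Sigma u^2d\mu}:\int_\Sigma u\,d\mu=0\right\}.
\end{equation*}
As $\beta\to\infty$, the quotient $\sigma_1(\Omega,\beta)/\beta$ tends to the first non-zero Laplace--Beltrami eigenvalue $\eta_1(\Sigma)$. It was asked in \cite{BFNT} whether the ball maximizes $\sigma_1(\Omega,\beta)$ among convex domains with given boundary area, and this was proved there for small $\beta$. The limiting inequality is
\begin{equation}\label{eq-hersch}
\eta_1(\Sigma)|\Sigma|^{\frac2n}\leq n|\Sn|^{\frac2n}.
\end{equation}
For $n=2$, Hersch \cite{Hersch} proved \eqref{eq-hersch} for all surfaces of genus zero. For $n\geq3$, Colbois--Dryden--El Soufi \cite{CDE} showed that its left side is unbounded among embedded spheres.

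The inequalities \eqref{eq-strong} and \eqref{eq-FL} extend from convex to star-shaped and mean convex hypersurfaces. In this class \eqref{eq-hersch} holds up to the factor $1+\frac2n$, see Remark \ref{rem-weights}. Nevertheless the sharp inequality fails.

\begin{thm}\label{thm-hersch}
For every $n\geq3$ there are smooth, closed, star-shaped and strictly mean convex hypersurfaces $\Sigma=\partial\Omega\subset\R^{n+1}$, arbitrarily $C^1$ close to $\Sn$, such that
\begin{equation*}
|\Sigma|=|\Sn|\qquad\text{and}\qquad\eta_1(\Sigma)>n.
\end{equation*}
For each of them, $\sigma_1(\Omega,\beta)>\sigma_1(\mathbb{B}^{n+1},\beta)$ for all sufficiently large $\beta$.
\end{thm}

\begin{rem}
The examples in Theorem \ref{thm-hersch} are not convex, so they do not decide the question of \cite{BFNT} in the convex class. Also, Theorem \ref{thm-robin} does not give \eqref{eq-FL} for mean convex domains which are not outward minimizing.
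\end{rem}

Section \ref{sec-pre} collects facts about the least enclosing area, the eigenvalues $\Lambda_t$ and the eigenfunctions of balls. Theorem \ref{thm-robin} is proved in Section \ref{sec-proof}, and the stability results in Section \ref{sec-stability}. Section \ref{sec-example} contains the construction for Theorem \ref{thm-hersch} and can be read independently.

\section{Preliminary}\label{sec-pre}

Let $\kappa=0$ for $\R^{n+1}$ and $\kappa=1$ for $\mathbb{H}^{n+1}$. In polar coordinates $(r,\omega)$ about a point $P$, the metric is $dr^2+\phi(r)^2g_{\Sn}$ with $\phi(r)=r$ or $\sinh r$ respectively, and
\begin{equation*}
\phi''=\kappa\phi,\qquad(\phi')^2=1+\kappa\phi^2,\qquad(\phi'/\phi)'=-\phi^{-2}.
\end{equation*}
We write $B_\rho=\{r<\rho\}$ and $S_\rho=\partial B_\rho$, and denote the components of $\omega\in\Sn$ by $\omega_1,\dots,\omega_{n+1}$.

\subsection{Outward minimizing domains}\label{sec-outward}

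Convex domains are outward minimizing in both spaces, by the standard fact that intersection with a convex set does not increase perimeter.

The same is known for a smooth star-shaped domain in $\R^{n+1}$ with $H\geq0$, and we recall the reason. Here star-shaped means that $x\cdot\nu>0$ on $\Sigma$ for some choice of origin. The hypersurfaces $s\Sigma$, $s>0$, foliate $\R^{n+1}\setminus\{0\}$. Their unit outward normal $N$ has a locally integrable divergence $\operatorname{div}N\geq0$ on $\R^{n+1}$. Hence, for every bounded $E\supset\Omega$ of finite perimeter,
\begin{equation*}
\mathrm{Per}(E)\geq\int_E\operatorname{div}N\,dx\geq\int_\Omega\operatorname{div}N\,dx=|\Sigma|.
\end{equation*}

\subsection{The Robin eigenvalue and $\Lambda_t$}

The minimum in \eqref{def-Lambda} is attained and positive, since $\Omega$ is connected and $H^1(\Omega)$ maps compactly into $L^2(\Omega)$ and $L^2(\Sigma)$.

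\begin{lem}\label{lem-sign}
Let $t\in[0,1]$ and $b>0$. The two numbers
\begin{equation*}
\Lambda_t(\Omega)-b\qquad\text{and}\qquad\lambda_2\Big(\Omega;-\frac{tb}{|\Sigma|_*}\Big)-\frac{(1-t)b}{\Vol(\Omega)}
\end{equation*}
are both negative, both zero or both positive.
\end{lem}

\begin{proof}
The second number is the second eigenvalue, relative to $L^2(\Omega)$, of the quadratic form
\begin{equation*}
Q(u)=\int_\Omega|Du|^2dx-b\int u^2dm_t.
\end{equation*}
A minimizer $u$ of \eqref{def-Lambda} is $Q$-orthogonal to the constants, and $Q(1)<0$. So $Q$ is non-positive on the span of $1$ and $u$ if $\Lambda_t\leq b$, and negative definite there if $\Lambda_t<b$.

Conversely, every two-dimensional subspace of $H^1(\Omega)$ contains a function $v\neq0$ with $\int v\,dm_t=0$. It is not constant, and $Q(v)\geq(1-b/\Lambda_t)\int_\Omega|Dv|^2dx$. The lemma follows from the min-max principle.
\end{proof}

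\subsection{Eigenfunctions of a geodesic ball}

Fix $t\in[0,1]$ and $B=B_R$. Let $\Lambda>0$ be the minimum of the quotient in \eqref{def-Lambda} on $B$ among functions of the form $g(r)\omega_1$, and put
\begin{equation}\label{eq-parameters}
\lambda=\frac{(1-t)\Lambda}{\Vol(B)}\geq0,\qquad a=\frac{t\Lambda}{|\partial B|}\geq0.
\end{equation}
A minimizing profile $g$ can be taken positive on $(0,R]$. It is smooth up to $r=0$, and after normalization it satisfies
\begin{equation}\label{eq-ode}
g''+n\frac{\phi'}{\phi}g'+\Big(\lambda-\frac{n}{\phi^2}\Big)g=0,\qquad g(0)=0,\quad g(R)=1,\quad g'(R)=a.
\end{equation}
Properties of the following kind are used in \cite{FL21,LWW}. We include the proof.

\begin{lem}\label{lem-ball}
We have $\Lambda=\Lambda_t(B)$. On $(0,R]$, the function $g$ is nondecreasing and concave, and $g/\phi$ is nonincreasing.
\end{lem}

\begin{proof}
By \eqref{eq-ode}, $(\phi^ng')'=\phi^n(n\phi^{-2}-\lambda)g$. So $\phi^ng'$ first increases and then possibly decreases. It is non-negative at both endpoints, hence $g'\geq0$. The function $w=g/\phi$ satisfies
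\begin{equation*}
(\phi^{n+2}w')'=-\big(\lambda+(n+1)\kappa\big)\phi^{n+2}w\leq0,
\end{equation*}
so $w'\leq0$. Differentiating \eqref{eq-ode} gives
\begin{equation*}
(\phi^ng'')'=\phi^n\Big(-\lambda g'+\frac{2n}{\phi}w'\Big)\leq0,
\end{equation*}
so $g''\leq0$.

Suppose that $\Lambda_t(B)<\Lambda$. Spherical harmonics of degree at least two give larger quotients than those of degree one. By separation of variables, $\Lambda_t(B)$ therefore has a non-constant radial eigenfunction $f$, with $f(0)=1$ and $\int f\,dm_t=0$. It solves $-\Delta f=\tilde\lambda f$ with $0<\tilde\lambda\leq\lambda$. The function $\tilde g=-f'$ is positive for small $r>0$ and solves the differential equation in \eqref{eq-ode} with $\tilde\lambda$ in place of $\lambda$. Since
\begin{equation*}
\big(\phi^n(\tilde g'g-\tilde gg')\big)'=(\lambda-\tilde\lambda)\phi^ng\tilde g,
\end{equation*}
the ratio $\tilde g/g$ is nondecreasing as long as it is positive. Thus $\tilde g>0$ and $\tilde g'\geq0$ on $(0,R]$. Then $\tilde\lambda f=\tilde g'+n\frac{\phi'}{\phi}\tilde g>0$, which contradicts $\int f\,dm_t=0$.
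\end{proof}

We extend $g$ by
\begin{equation*}
g(r)=1+a(r-R),\qquad r\geq R.
\end{equation*}
Lemma \ref{lem-ball} gives $a\leq\phi'(R)/\phi(R)$. Since $\phi$ is convex, we obtain
\begin{equation}\label{eq-signs}
\begin{aligned}
&g\leq1,\quad g'\geq a,\quad \frac{g}{\phi}\geq\frac{1}{\phi(R)}&&\text{for }0<r\leq R,\\
&g\geq1,\quad g'=a,\quad \frac{g}{\phi}\leq\frac{1}{\phi(R)}&&\text{for }r\geq R.
\end{aligned}
\end{equation}

\section{Proof of the Eigenvalue Inequalities}\label{sec-proof}

Let $R$ be the radius of $B$, and define $R_*\geq R$ by $|S_{R_*}|=|\Sigma|_*$.

\begin{lem}\label{lem-weight}
Let $\psi\in C^1([0,\infty))$ be nondecreasing with $\psi(0)=0$. For any center $P$,
\begin{equation}\label{eq-weight}
\int_\Sigma\psi(r)\,d\mu\geq\int_\Omega\psi'(r)\,dx+\int_0^{R_*}\psi'(\rho)\big(|\Sigma|_*-|S_\rho|\big)d\rho.
\end{equation}
\end{lem}

\begin{proof}
The set $\Omega\cup B_\rho$ contains both $\Omega$ and $B_\rho$, so its perimeter is at least $\max\{|\Sigma|_*,|S_\rho|\}$. Its boundary lies in the union of $\Sigma\cap\{r>\rho\}$ and $S_\rho\setminus\Omega$. Hence
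\begin{equation*}
|\Sigma\cap\{r>\rho\}|\geq|S_\rho\cap\Omega|+\big(|\Sigma|_*-|S_\rho|\big)_+.
\end{equation*}
Multiply by $\psi'(\rho)$ and integrate over $\rho>0$. By Fubini's theorem and the coarea formula, the result is \eqref{eq-weight}.
\end{proof}

\begin{rem}\label{rem-weights}
For $\psi=r^k$ and outward minimizing domains in $\R^{n+1}$, \eqref{eq-weight} is the three-term inequality obtained by inverse mean curvature flow in \cite{GR,KW,GWZ}. Its anisotropic version for $k=1$ is in \cite{ZZ}. For $k=2$ it gives $\int_\Sigma r^2d\mu\geq\frac{n}{n+2}R_*^2|\Sigma|$. Testing $\eta_1(\Sigma)$ with coordinate functions about the barycenter of $\Sigma$, we get $\eta_1(\Sigma)|\Sigma|^{2/n}\leq(n+2)|\Sn|^{2/n}$ for these domains.
\end{rem}

From now on, $g$, $\lambda$ and $a$ are as in Section \ref{sec-pre}. Set
\begin{equation*}
\theta=\frac{|\partial B|}{|\Sigma|_*}\in(0,1],\qquad e=(g')^2+\frac{ng^2}{\phi^2},\qquad K=e-\lambda g^2-2a\theta gg'.
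\end{equation*}

\begin{lem}\label{lem-K}
We have $K(r)\geq K(R)$ for $0<r\leq R$, and $K(r)<K(R)$ for $r>R$.
\end{lem}

\begin{proof}
Using $g(R)=1$ and $g'(R)=a$, we can write
\begin{equation}\label{eq-K}
\begin{aligned}
K(r)-K(R)={}&(g'-a)^2+2a(1-\theta)(g'-a)+2a\theta g'(1-g)\\
&+n\Big(\frac{g^2}{\phi^2}-\frac{1}{\phi(R)^2}\Big)+\lambda(1-g^2).
\end{aligned}
\end{equation}
By \eqref{eq-signs}, all five terms are non-negative for $r\leq R$. For $r>R$, the first two vanish and the other three are non-positive. The third is then negative if $a>0$, and the fourth is negative if $a=0$.
\end{proof}

\begin{prop}\label{prop-main}
For every $t\in[0,1]$ there is a center $P$ such that
\begin{equation}\label{eq-main}
\frac{\Lambda_t(B)}{\Lambda_t(\Omega)}\geq1+\frac{\mathcal{D}}{\mathcal{E}},
\end{equation}
where $\mathcal{E}=\int_\Omega e(r)\,dx$ and
\begin{equation}\label{eq-D}
\mathcal{D}=\int_{\Omega\setminus B_R}\big(K(R)-K(r)\big)dx+a\theta\int_R^{R_*}(g^2)'(\rho)\big(|\Sigma|_*-|S_\rho|\big)d\rho.
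\end{equation}
In particular $\Lambda_t(\Omega)\leq\Lambda_t(B)$, with equality if and only if $\Omega$ is a geodesic ball.
\end{prop}

\begin{proof}
\textbf{Step 1.} We choose the center as in Weinberger's argument \cite{Weinberger}. Let $G(r)=\int_0^rg$. The function $P\mapsto\int G(d(x,P))\,dm_t(x)$ is $C^1$ and tends to infinity at infinity. At a minimum point its gradient vanishes. This says that the Lipschitz functions $u_i=g(r)\omega_i$ satisfy $\int u_i\,dm_t=0$. Since $\sum_iu_i^2=g^2$ and $\sum_i|Du_i|^2=e$, we get
\begin{equation}\label{eq-test}
\Lambda_t(\Omega)\int g^2dm_t\leq\mathcal{E}.
\end{equation}

\textbf{Step 2.} By \eqref{eq-parameters} and Lemma \ref{lem-ball}, $\Lambda_t(B)\,dm_t=\lambda\,dx+a\theta\,d\mu$. Applying Lemma \ref{lem-weight} to $\psi=g^2$, we obtain
\begin{equation}\label{eq-step2}
\begin{aligned}
\mathcal{E}-\Lambda_t(B)\int g^2dm_t&=\int_\Omega(e-\lambda g^2)\,dx-a\theta\int_\Sigma g^2d\mu\\
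&\leq\int_\Omega K\,dx-a\theta\int_0^{R_*}(g^2)'\big(|\Sigma|_*-|S_\rho|\big)d\rho.
\end{aligned}
\end{equation}
Multiplying \eqref{eq-ode} by $g$ and integrating over $B_R$ gives $\int_{B_R}(e-\lambda g^2)\,dx=a|\partial B|$. As $\theta|\Sigma|_*=|\partial B|$, it follows that
\begin{equation*}
a\theta\int_0^R(g^2)'\big(|\Sigma|_*-|S_\rho|\big)d\rho=a|\partial B|-a\theta\int_{B_R}(g^2)'\,dx=\int_{B_R}K\,dx.
\end{equation*}
Since $\Omega$ and $B_R$ have the same volume, Lemma \ref{lem-K} gives
\begin{equation*}
\int_\Omega K\,dx-\int_{B_R}K\,dx\leq\int_{\Omega\setminus B_R}\big(K(r)-K(R)\big)dx.
\end{equation*}
Substituting the last two relations into \eqref{eq-step2}, we arrive at
\begin{equation*}
\Lambda_t(B)\int g^2dm_t\geq\mathcal{E}+\mathcal{D}.
\end{equation*}
Together with \eqref{eq-test}, this proves \eqref{eq-main}.

\textbf{Step 3.} Both terms in \eqref{eq-D} are non-negative, so $\Lambda_t(\Omega)\leq\Lambda_t(B)$. If equality holds, then $\Omega\setminus B_R$ is a null set by Lemma \ref{lem-K}. The volumes agree and $\Omega$ is a Lipschitz domain, hence $\Omega=B_R$.
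\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-robin} and Corollary \ref{cor-FL}]
Let $\bar\lambda=\lambda_2(B;\alpha/|\partial B|)$. Since $\alpha\geq-\sigma_1(B)|\partial B|$, the Robin form of $B$ is non-negative on functions with zero boundary mean. Hence $\bar\lambda\geq0$. Moreover $\bar\lambda>0$ if $\alpha=0$. We may therefore put
\begin{equation*}
b=\bar\lambda\Vol(B)-\alpha>0,\qquad t=-\frac{\alpha}{b}\in[0,1],
\end{equation*}
so that $(1-t)b=\bar\lambda\Vol(B)$. Lemma \ref{lem-sign}, applied to $B$, shows that $\Lambda_t(B)=b$. By Proposition \ref{prop-main}, $\Lambda_t(\Omega)\leq b$, with equality exactly for geodesic balls. Applying Lemma \ref{lem-sign} to $\Omega$ proves the theorem. The corollary follows from Section \ref{sec-outward}.
\end{proof}

\section{Proof of Stability Results}\label{sec-stability}

In this section $\kappa=0$, and $c$ denotes positive constants depending only on $n$.

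\begin{proof}[Proof of Theorem \ref{thm-stability}]
By scaling we may assume $R=1$. Then $0\leq a\leq1$. We estimate the two quantities in \eqref{eq-main}.

\textbf{Step 1.} Testing with $x_1$ shows that $\Lambda_t(B)\leq(n+3)\Vol(B)$. On the ball, $m_t$ is a probability measure and $g\leq1$, so $\int_{B_1}e\,dx\leq\Lambda_t(B)$. Outside $B_1$ we have $e\leq n+1$ by \eqref{eq-signs}. Thus
\begin{equation}\label{eq-E}
\mathcal{E}\leq(2n+4)\Vol(B).
\end{equation}

\textbf{Step 2.} For $r>1$ we have $g-1=a(r-1)$ and $1-g^2/r^2\geq1-g/r=(1-a)(r-1)/r$. By \eqref{eq-K},
\begin{equation*}
K(1)-K(r)\geq(a^3\theta+1-a)\frac{r-1}{r}.
\end{equation*}
Choose $s\in[1,2]$ with $\Vol(B_s\setminus B_1)=\Vol(\Omega\setminus B_1)$. Since $(r-1)/r$ is increasing,
\begin{equation*}
\int_{\Omega\setminus B_1}\frac{r-1}{r}\,dx\geq\int_{B_s\setminus B_1}\frac{r-1}{r}\,dx\geq c\,\Vol(\Omega\setminus B_1)^2\geq c\,\mathcal{A}(\Omega)^2.
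\end{equation*}
In the second term of \eqref{eq-D} we use $(g^2)'\geq2a$. This gives
\begin{equation*}
\mathcal{D}\geq c\,(a^3\theta+1-a)\mathcal{A}(\Omega)^2+2a^2|\Sn|\int_1^\infty(1-\theta\rho^n)_+\,d\rho.
\end{equation*}
If $a\leq\frac12$ or $\theta\geq\frac12$, then $a^3\theta+1-a\geq\frac1{16}$. Otherwise the last term is at least $c$, while $\mathcal{A}(\Omega)\leq2$. In both cases $\mathcal{D}\geq c\,\mathcal{A}(\Omega)^2$. The theorem follows from \eqref{eq-main} and \eqref{eq-E}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-weinstock}]
Here $\Lambda_1(\Omega)=\sigma_1(\Omega)|\Sigma|$ by Section \ref{sec-outward}. The first inequality follows from Theorem \ref{thm-stability} and $\mathcal{A}(\Omega)\leq2$. For the second, take $R=1$. Then $\sigma_1(B)=1$ and $|\Sigma|/|\Sn|\geq(|\Sigma|/|\Sn|)^{1/n}$ by the isoperimetric inequality.
\end{proof}

\section{Failure of the Hersch Inequality}\label{sec-example}

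The construction combines two known ideas. Stretching a round metric along a suitable direction field can increase its normalized first eigenvalue, as Urakawa \cite{Urakawa} found for Berger spheres. Corrugating a hypersurface stretches its metric in one direction, as in the Nash--Kuiper construction \cite{Kuiper}, which was applied to eigenvalues in \cite{CDE}.

Mean convexity ties the slope of a corrugation to its wavelength. The gain from stretching and the loss from oscillation are therefore of the same order, and we have to compute both.

\subsection{Localized perturbations of the sphere}

Let $\Gamma\subset O(n+1)$ be the group of signed permutation matrices, which acts irreducibly on $\R^{n+1}$. Fix $p\in\Sn$ with trivial stabilizer and identify $T_p\Sn$ with $\R^n$. Given $V\in C_c^\infty(\R^n)$ and small $\varepsilon>0$, define a smooth $\Gamma$-invariant function $v$ on $\Sn$ by
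\begin{equation*}
v\big(\gamma\exp_p(\varepsilon z)\big)=\varepsilon^2V(z),\qquad\gamma\in\Gamma,\ z\in\operatorname{supp}V,
\end{equation*}
and $v=0$ elsewhere. Put $q=|\nabla v|^2$. The star-shaped hypersurfaces $\Sigma_\varepsilon=\{e^{v(\omega)}\omega:\omega\in\Sn\}$ converge to $\Sn$ in $C^1$. On the perturbed region their mean curvature satisfies, uniformly as $\varepsilon\to0$,
\begin{equation}\label{eq-H}
H=\frac{e^{-v}}{\sqrt{1+q}}\Big(n-\Delta v+\frac{\nabla^2v(\nabla v,\nabla v)}{1+q}\Big)=n-\Delta V+o(1).
\end{equation}

For a symmetric matrix field $k\in L^2(\R^n)$, let $\hat k$ be its unitary Fourier transform. Let $\hat k^\perp(\xi)$ be the restriction of the bilinear form $\hat k(\xi)$ to the hyperplane $\xi^\perp$. Using the Hilbert--Schmidt norm, define the bounded quadratic form
\begin{equation*}
\mathcal{G}(k)=\int_{\R^n}\big(|\hat k^\perp|^2-|\tr\hat k^\perp|^2\big)\,d\xi.
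\end{equation*}

\begin{prop}\label{prop-expansion}
Let $k_V=2VI+DV\otimes DV$. Then
\begin{equation*}
\liminf_{\varepsilon\to0}\varepsilon^{-n-4}\Big(\eta_1(\Sigma_\varepsilon)|\Sigma_\varepsilon|-n|\Sn|^{\frac2n}|\Sigma_\varepsilon|^{1-\frac2n}\Big)\geq\frac{|\Gamma|}{2}\,\mathcal{G}(k_V).
\end{equation*}
\end{prop}

\begin{proof}
Unmarked integrals and norms refer to the round sphere, and constants may depend on $V$. Write $\delta=\varepsilon^{(n+4)/2}$ and $\eta=\eta_1(\Sigma_\varepsilon)$. The area density of $\Sigma_\varepsilon$ is $J=e^{nv}\sqrt{1+q}$. Its Dirichlet form is $\int\langle M\nabla f,\nabla f\rangle$, where
\begin{equation*}
M=e^{(n-2)v}\sqrt{1+q}\,\Big(I-\frac{\nabla v\otimes\nabla v}{1+q}\Big).
\end{equation*}
Both $M-I$ and $J-1$ are $O(\varepsilon^2)$ and are supported on a set of measure $O(\varepsilon^n)$. Their $L^2$ norms are therefore $O(\delta)$. By the min-max principle, $\eta=n+O(\varepsilon^2)$.

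\textbf{Step 1.} Write a first eigenfunction as $f=\ell+y$, where $\ell$ is linear and $y$ is $L^2$-orthogonal to the linear functions. For every $\zeta\in H^1$ orthogonal to the linear functions,
\begin{equation}\label{eq-y}
\int\big(\langle\nabla y,\nabla\zeta\rangle-\eta y\zeta\big)=-\int\langle(M-I)\nabla f,\nabla\zeta\rangle+\eta\int(J-1)f\zeta.
\end{equation}
On this subspace the spectrum of $-\Delta$ stays a fixed distance from $\eta$. Hence $\|y\|_{H^1}\leq C\delta\|\ell\|_{L^2}+C\varepsilon^2\|y\|_{H^1}$, and so $\|y\|_{H^1}\leq C\delta\|\ell\|_{L^2}$ for small $\varepsilon$.

In particular, $f\mapsto\ell$ is injective on the first eigenspace. Its image is a non-zero $\Gamma$-invariant space of linear functions, so it contains all of them. We obtain first eigenfunctions
\begin{equation*}
f_i=\omega_i+y_i,\qquad\|y_i\|_{H^1}=O(\delta),\qquad i=1,\dots,n+1.
\end{equation*}
For fixed smooth $\zeta$, the right side of \eqref{eq-y} with $f=f_i$ is $O(\varepsilon^{n+2}+\varepsilon^2\delta)=o(\delta)$. Thus every weak $H^1$ limit of $y_i/\delta$ lies in the kernel of $\Delta+n$. It is also orthogonal to that kernel, so it vanishes. By Rellich's theorem,
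\begin{equation}\label{eq-ysmall}
\|y_i\|_{L^2}=o(\delta).
\end{equation}

\textbf{Step 2.} Taking $\zeta=y_i$ in \eqref{eq-y} and using \eqref{eq-ysmall}, we get
\begin{equation}\label{eq-energy-y}
\sum_i\int|\nabla y_i|^2=-\sum_i\int\langle(M-I)\nabla\omega_i,\nabla y_i\rangle+o(\delta^2).
\end{equation}
Next we test the eigenvalue equation for $f_i$ with $\omega_i$ and sum over $i$. We have $\sum_i\omega_i^2=1$, $\sum_i\nabla\omega_i\otimes\nabla\omega_i=I$ and $\int\langle\nabla\omega_i,\nabla y_i\rangle=0$. With \eqref{eq-ysmall} and \eqref{eq-energy-y}, this gives
\begin{equation*}
\eta|\Sigma_\varepsilon|=\int\tr M-\sum_i\int|\nabla y_i|^2+o(\delta^2).
\end{equation*}
On the support of $v$, Taylor expansion yields
\begin{align*}
\tr M&=J^{1-\frac2n}\Big((n-1)(1+q)^{\frac1n}+(1+q)^{\frac1n-1}\Big)\\
&=n+(n-2)(J-1)+\frac{n-1}{2n}q^2-\frac{n-2}{4n}(q+2nv)^2+O(\varepsilon^6).
\end{align*}
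Also
\begin{equation*}
n|\Sn|^{\frac2n}|\Sigma_\varepsilon|^{1-\frac2n}=n|\Sn|+(n-2)\int(J-1)+O(\varepsilon^{2n+4}).
\end{equation*}
Note that $\tr k_V=|DV|^2+2nV$ and $|k_V|^2-\frac1n(\tr k_V)^2=\frac{n-1}{n}|DV|^4$. After rescaling at each point of the orbit of $p$, we conclude that
\begin{equation}\label{eq-expansion}
\begin{aligned}
&\delta^{-2}\Big(\eta|\Sigma_\varepsilon|-n|\Sn|^{\frac2n}|\Sigma_\varepsilon|^{1-\frac2n}\Big)\\
&\qquad=|\Gamma|\int_{\R^n}\Big(\frac12|k_V|^2-\frac14(\tr k_V)^2\Big)dz-\delta^{-2}\sum_i\int|\nabla y_i|^2+o(1).
\end{aligned}
\end{equation}

\textbf{Step 3.} Pass to a sequence $\varepsilon\to0$ along which $\delta^{-2}\sum_i\int|\nabla y_i|^2$ tends to its upper limit $L<\infty$. For $\gamma\in\Gamma$, set $y_i^\gamma(z)=\varepsilon^{-3}y_i(\gamma\exp_p(\varepsilon z))$. Along a subsequence, $Dy_i^\gamma$ converges weakly in $L^2_{\rm loc}(\R^n)$ to a curl-free field $Y_i^\gamma$, and
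\begin{equation*}
\sum_{i,\gamma}\int_{\R^n}|Y_i^\gamma|^2dz\leq L.
\end{equation*}
In normal coordinates at $\gamma p$, and uniformly on $\operatorname{supp}V$, the field $\varepsilon^{-2}(M-I)$ converges to
\begin{equation*}
T=\tfrac12(\tr k_V)I-k_V.
\end{equation*}
The gradients $\nabla\omega_i$ converge to constant vectors $b_i^\gamma$ with $\sum_ib_i^\gamma\otimes b_i^\gamma=I$. Since $\hat Y_i^\gamma(\xi)$ is parallel to $\xi$, \eqref{eq-energy-y}, Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{equation*}
L=-\sum_{i,\gamma}\int_{\R^n}\langle Tb_i^\gamma,Y_i^\gamma\rangle\,dz\leq\Big(|\Gamma|\int_{\R^n}\frac{|\hat T\xi|^2}{|\xi|^2}\,d\xi\Big)^{\frac12}L^{\frac12}.
\end{equation*}
Thus the lower limit of \eqref{eq-expansion} is at least
\begin{equation*}
\frac{|\Gamma|}{2}\int_{\R^n}\Big(|\hat k_V|^2-\frac12|\tr\hat k_V|^2-2\frac{|\hat T\xi|^2}{|\xi|^2}\Big)d\xi.
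\end{equation*}
In an orthonormal basis beginning with $\xi/|\xi|$, let $(s,w)\in\mathbb{C}\times\mathbb{C}^{n-1}$ be the first column of $\hat k_V$, and put $s'=\tr\hat k_V^\perp$. The integrand equals
\begin{equation*}
|s|^2+2|w|^2+|\hat k_V^\perp|^2-\tfrac12|s+s'|^2-\tfrac12|s-s'|^2-2|w|^2=|\hat k_V^\perp|^2-|s'|^2.
\end{equation*}
This proves the proposition.
\end{proof}

\subsection{A mean convex corrugation}

\begin{prop}\label{prop-V}
For $n\geq3$ there is $V\in C_c^\infty(\R^n)$ with $\Delta V<n$ and $\mathcal{G}(k_V)>0$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $h_0$ be the $2$-periodic function equal to $\frac{n-1}{2}(s^2-\frac13)$ on $[-1,1]$. It has mean zero, and $h_0''\leq n-1$ in distributions. The means of $(h_0')^2$ and $h_0^2$ are $\frac{(n-1)^2}{3}$ and $\frac{(n-1)^2}{45}$. Since $\frac19>\frac4{45}$, mollification gives a smooth periodic function $h$ of mean zero with
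\begin{equation*}
h''\leq n-1,\qquad A_1^2>4(n-1)^2A_0,
\end{equation*}
where $A_1$ and $A_0$ are the means of $(h')^2$ and $h^2$. Choose $\chi_0\in C_c^\infty(\R^n;[0,1])$ so close in $L^1$ to the indicator function of a ball that
\begin{equation}\label{eq-margin}
A_1^2\int_{\R^n}\chi_0^4\,dz>4(n-1)^2A_0\int_{\R^n}\chi_0^2\,dz.
\end{equation}
For large $l$ and small $\tau>0$, set $\chi(z)=\chi_0(z_1/l,z_2,\dots,z_n)$ and
\begin{equation*}
V(z)=\tau^2\Big(\chi(z)\,h(z_1/\tau)-\frac{A_1}{2(n-1)}\chi(z)^2\Big).
\end{equation*}
For fixed $l$ we have $\Delta V=\chi h''+O(\tau)<n$ when $\tau$ is small. Moreover $\tau^{-2}k_V=k_0+k_1+O(\tau)$ in $L^2$, where
\begin{equation*}
k_0=A_1\chi^2\Big(e_1\otimes e_1-\frac{I}{n-1}\Big),\qquad k_1=2\chi hI+\chi^2\big((h')^2-A_1\big)e_1\otimes e_1.
\end{equation*}
Here $h$ and its derivatives are evaluated at $z_1/\tau$.

\textbf{Step 2.} Let $\tau\to0$. Then $k_1\to0$ weakly in $L^2$, so the cross term between $k_0$ and $k_1$ in $\mathcal{G}$ tends to zero. As the support is fixed, $\hat k_1\to0$ locally uniformly. The derivatives $\partial_jk_1$ with $j\geq2$ remain bounded in $L^2$. Consequently the $L^2$ norm of $\hat k_1$ outside any conical neighborhood of the $\xi_1$-axis tends to zero.

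Up to $o(1)$, we may therefore replace $\xi^\perp$ by $e_1^\perp$ in the definition of $\mathcal{G}(k_1)$. The restriction of $k_1$ to $e_1^\perp$ is $2\chi hI$, so Plancherel's theorem gives
\begin{equation}\label{eq-loss}
\lim_{\tau\to0}\mathcal{G}(k_1)=-4(n-1)(n-2)A_0\,l\int_{\R^n}\chi_0^2\,dz.
\end{equation}

\textbf{Step 3.} Put $\vartheta=1-\xi_1^2/|\xi|^2$. The restriction of $e_1\otimes e_1-\frac{I}{n-1}$ to $\xi^\perp$ has squared norm $\vartheta^2-\frac{2\vartheta-1}{n-1}$ and trace $\vartheta-1$. Hence
\begin{equation*}
\mathcal{G}(k_0)=\frac{n-2}{n-1}A_1^2\int_{\R^n}\Big(1-\frac{2\xi_1^2}{|\xi|^2}\Big)\big|\widehat{\chi^2}\big|^2d\xi.
\end{equation*}
Rescale $\xi_1$ by $l$ and use dominated convergence. Together with \eqref{eq-loss}, this gives
\begin{equation*}
\lim_{l\to\infty}\lim_{\tau\to0}\frac{\mathcal{G}(k_V)}{l\,\tau^4}=\frac{n-2}{n-1}\Big(A_1^2\int_{\R^n}\chi_0^4\,dz-4(n-1)^2A_0\int_{\R^n}\chi_0^2\,dz\Big).
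\end{equation*}
The right side is positive by \eqref{eq-margin}, since $n\geq3$. It suffices to fix $l$ large and then $\tau$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hersch}]
Take $V$ from Proposition \ref{prop-V}. For all small $\varepsilon$, the hypersurface $\Sigma_\varepsilon$ is strictly mean convex by \eqref{eq-H}, and
\begin{equation*}
\eta_1(\Sigma_\varepsilon)|\Sigma_\varepsilon|^{\frac2n}>n|\Sn|^{\frac2n}
\end{equation*}
by Proposition \ref{prop-expansion}. Let $\Sigma=\partial\Omega$ be the dilation of $\Sigma_\varepsilon$ with area $|\Sn|$. Then $\eta_1(\Sigma)>n$, and $\Sigma\to\Sn$ in $C^1$ as $\varepsilon\to0$.

Finally, $\sigma_1(\Omega,\beta)\geq\beta\eta_1(\Sigma)$, while testing with a coordinate function gives $\sigma_1(\mathbb{B}^{n+1},\beta)\leq1+n\beta$. Hence $\sigma_1(\Omega,\beta)>\sigma_1(\mathbb{B}^{n+1},\beta)$ whenever $\beta>(\eta_1(\Sigma)-n)^{-1}$.
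\end{proof}

\end{document}
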